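\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\X}{\mathbb X}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\dd}{\mathbf d}
\newcommand{\one}{\mathbf 1}
\newcommand{\sS}{\mathscr S}
\newcommand{\sB}{\mathscr B}
\newcommand{\cG}{\mathcal G}
\newcommand{\cR}{\mathcal R}
\newcommand{\cV}{\mathcal V}
\newcommand{\ee}{\varepsilon}
\DeclareMathOperator{\spr}{spr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}

\begin{document}

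\title[Expansions in conditioned local limit theorems]{Complete asymptotic expansions in conditioned local limit theorems for products of random matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 60B20, 60F05, 60J05. Secondary 37C30, 60G50}
\keywords{Products of random matrices, exit time, conditioned local limit theorem, asymptotic expansion, reflection principle, polyharmonic function.}

\begin{abstract}
Let $G_n=g_n\cdots g_1$ be a product of independent invertible random matrices with a common law, which has an exponential moment and Lyapunov exponent zero. Let $\tau_{x,y}$ be the first time at which $y+\log|G_nx|$ is negative. We consider nonnegative matrices for which the spectral radius is not multiplicative, and strongly irreducible proximal matrices. For both classes we expand the probability $\PP(y+\log|G_nx|\in[z,z+\Delta],\,\tau_{x,y}>n)$ to every order. The expansion is uniform in $y,z\ge0$ and has the form of a reflection principle. For fixed $y$ and $z$ it becomes a series in $n^{-3/2},n^{-5/2},\ldots$, whose coefficients are built from polyharmonic functions of the killed walk. No smoothness or Diophantine condition is imposed on the law, which may have finite support. In this generality the result is false for sums of independent random variables.
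\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Background and motivation}
Fix an integer $d\ge2$ and a norm $|\cdot|$ on $\R^d$. Let $g_1,g_2,\ldots$ be independent random matrices with the same law $\mu$ on $\mathrm{GL}_d(\R)$, and write $G_n=g_n\cdots g_1$. To a unit vector $x$ and a real number $y$ we attach the walk and the exit time
\[
S_n^x=\log|G_nx|,\qquad \tau_{x,y}=\inf\{k\ge1:\ y+S_k^x<0\}.
\]
This paper studies, for a walk without drift, the local probability
\begin{equation}\label{local}
\PP\big(y+S_n^x\in[z,z+\Delta],\ \tau_{x,y}>n\big).
\end{equation}

For sums of independent identically distributed random variables, the leading term of \eqref{local} is well understood; see Caravenna \cite{Car}, Vatutin and Wachtel \cite{VW} and Doney \cite{Don}. In that setting one can go much further. Borovkov \cite{Bor} derived complete asymptotic expansions in boundary problems from the Wiener--Hopf factorization, a method extended to finite Markov chains by Presman \cite{Pre}. Denisov, Tarasov and Wachtel \cite{DTW1,DTW2} obtained expansions under moment assumptions, with polyharmonic functions as coefficients; see also Chapon, Fusy and Raschel \cite{CFR}. These expansions concern lattice laws or laws with a smoothness property of Cram\'er type. Some such restriction is necessary (Remark \ref{rem-fail}).

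For products of random matrices, the tail of $\tau_{x,y}$ was found by Grama, Le Page and Peign\'e \cite{GLP} in the invertible case and by Pham \cite{Pham} in the positive case. Grama, Quint and Xiao \cite{GQX1,GQX2} identified the leading term of \eqref{local} for strongly irreducible proximal matrices, after work of Grama, Lauvergnat and Le Page \cite{GLL} on finite chains. For positive matrices, Peign\'e and Pham \cite{PP} and Grama and Xiao \cite{GX} obtained the leading term when $z$ is of order $\sqrt n$, and bounds of order $n^{-3/2}$ when $y$ and $z$ are fixed. The paper \cite{GX} stresses uniformity in $y$, $z$ and $\Delta$, and leaves the exact asymptotics open. Edgeworth expansions have been studied for the unconditioned walk, see for instance \cite{FP,Haf}. To our knowledge, no term of \eqref{local} beyond the first has been obtained for the killed walk, outside the cases that reduce to independent sums or finite chains.

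We obtain all the terms, uniformly in $y$, $z$ and $\Delta\le1$, for positive and for strongly irreducible matrices at once. Noncommutativity takes the place of Cram\'er's condition, so that even a measure with two atoms is covered.

\subsection{Notations and conditions}
For $g\in\mathrm{GL}_d(\R)$, let $\|g\|$ be the operator norm, $N(g)=\max\{\|g\|,\|g^{-1}\|\}$, and let $\spr(g)$ be the spectral radius. Let $\Gamma_\mu$ be the closed subsemigroup of $\mathrm{GL}_d(\R)$ generated by $\supp\mu$. The first condition offers a choice between two classes of matrices.

\medskip\noindent\textbf{A1.} \emph{One of the following holds.}
\begin{itemize}
\item[(P)] \emph{The matrices of $\Gamma_\mu$ have nonnegative entries, and $\Gamma_\mu$ contains two matrices $g,h$ with strictly positive entries such that $\spr(gh)\ne\spr(g)\spr(h)$.}
\item[(I)] \emph{$\Gamma_\mu$ preserves no finite union of nonzero proper subspaces, and contains a matrix with a simple dominant eigenvalue.}
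\end{itemize}

\noindent\textbf{A2.} \emph{There is $\alpha>0$ such that $\int N(g)^\alpha\mu(dg)<\infty$.}
\medskip

In case (P), let $\X$ be the set of lines spanned by vectors with nonnegative coordinates. In case (I), let $\X$ be the whole projective space. We represent a line by a unit vector, write $g\cdot x$ for the action on lines, and let $\dd(x,x')$ be the sine of the Euclidean angle between two lines. The Markov chain $X_n^x=G_n\cdot x$ on $\X$ has a unique invariant probability measure $\nu$. We assume that the Lyapunov exponent vanishes.

\medskip\noindent\textbf{A3.} $\iint\log|gx|\,\mu(dg)\,\nu(dx)=0$.
\medskip

The variance $\sigma^2=\lim_n n^{-1}\E (S_n^x)^2$ is then positive, as shown in Section \ref{sec-cramer}. As an example, \textbf{A1}--\textbf{A3} hold for a measure with two atoms at suitable positive multiples of $\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}1&1\\1&2\end{smallmatrix}\right)$.

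Our target functions are allowed to have jumps. For a bounded Borel function $f$ on $\X\times\R$, let $\omega_\eta f(x,y)$ be the diameter of the set $\{f(x',y'):\dd(x,x')<\eta,\ |y-y'|<\eta\}$. This is a lower semicontinuous function of $(x,y)$. For an integer $p\ge0$ and $\gamma\in(0,1]$, set
\[
\|f\|_p=\sup_{x,y}(1+|y|)^p|f(x,y)|,\qquad
\Omega_\gamma(f)=\sup_{0<\eta\le1}\eta^{-\gamma}\sup_{x}\int_\R\omega_\eta f(x,y)\,dy,
\]
and $\|f\|_{p,\gamma}=\|f\|_p+\Omega_\gamma(f)$. Let $\sS$ be the space of those $f$ such that, for some $\gamma$, the norm $\|f\|_{p,\gamma}$ is finite for all $p$. A subset of $\sS$ is called \emph{bounded} if, for some $\gamma$, each norm $\|\cdot\|_{p,\gamma}$ is bounded on it. For example, the functions $\varphi(x)\one_I(y)$ form a bounded set when $\varphi$ is a fixed H\"older function and $I$ runs over the subintervals of a compact interval.

We write $\phi$ for the standard normal density, and $\one_+$, $\one_-$ for the indicator functions of $\{y\ge0\}$, $\{y<0\}$. The letters $c$ and $C$ denote positive constants that may change from line to line. They may depend on exponents such as $p,\gamma,K$, but not on $n,x,y,z$.

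\subsection{Main results}
The first theorem covers all positions of the starting point and of the target.

\begin{theorem}\label{thm-uniform}
Assume \textbf{A1}--\textbf{A3}. Let $F\in\sS$ vanish outside $\X\times[-L,L]$. There exist polynomials $p_j(x;\cdot)$ and $q_j(x,y,z;\cdot,\cdot)$, $j\ge0$, of degree at most $3j$, with the following property. For every $K\ge1$, uniformly in $x\in\X$, $y,z\ge0$ and $n\ge1$,
\begin{multline}\label{eq-uniform}
\E\big[F(X_n^x,y+S_n^x-z);\ \tau_{x,y}>n\big]\\
=\sum_{j=0}^{K-1}\frac{p_j(x;v-u)\,\phi(v-u)-q_j(x,y,z;u,v)\,\phi(v+u)}{n^{(j+1)/2}}+O\big(n^{-(K+1)/2}\big),
\end{multline}
where $u=y/(\sigma\sqrt n)$, $v=z/(\sigma\sqrt n)$ and $p_0=q_0=\sigma^{-1}\iint F\,d\nu\,dy$.

The coefficients of $p_j$ and $q_j$ are bounded and do not depend on $n$ or $K$. Each coefficient of $q_j$ is a sum $c_1(x)+c_2(x,y)+c_3(x,z)+c_4(x,y,z)$, whose terms decay faster than any power in those of the variables $y,z$ that they contain. For fixed $L$, all estimates are uniform when $F$ runs over a bounded subset of $\sS$.
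\end{theorem}

The term $j=0$ is the Dirichlet heat kernel of the half-line, which also governs the main term in \cite{GX}. The terms with $p_j$ form the Edgeworth expansion of the unconditioned walk, and the terms with $q_j$ describe its reflection. Taking $F=\one_{\X\times[0,\Delta]}$ gives an expansion of \eqref{local}, uniformly in $\Delta\in[0,1]$. Longer intervals are obtained by addition.

When $y$ and $z$ are fixed, \eqref{local} is of order at most $n^{-3/2}$, so the terms of lower order in \eqref{eq-uniform} cancel. The second theorem describes what remains. Let
\[
Qf(x,y)=\E\big[f(X_1^x,y+S_1^x);\ y+S_1^x\ge0\big],
\]
so that $Q^nf(x,y)=\E[f(X_n^x,y+S_n^x);\tau_{x,y}>n]$.

\begin{theorem}\label{thm-ballot}
Assume \textbf{A1}--\textbf{A3}. There exist functions $V_0,V_1,\ldots$ on $\X\times\R_+$ and linear forms $\rho_0,\rho_1,\ldots$ on $\sS$ such that, for every $K\ge1$, uniformly in $x\in\X$, $y\ge0$, $n\ge1$ and $F$ in a bounded subset of $\sS$,
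\begin{multline}\label{eq-ballot}
\E\big[F(X_n^x,y+S_n^x);\ \tau_{x,y}>n\big]\\
=\frac{2}{\sqrt{2\pi}\,\sigma^3}\sum_{j=0}^{K-1}\frac{(-1)^j(2j+1)!!}{2^j\,n^{j+3/2}}\sum_{i=0}^jV_i(x,y)\,\rho_{j-i}(F)
+O\Big(\frac{(1+y)^{2K+1}}{n^{K+3/2}}\Big).
\end{multline}
Moreover:
\begin{enumerate}
\item $V_0(x,y)=\lim_n\E[y+S_n^x;\tau_{x,y}>n]$, and $QV_j=\sum_{i=0}^jV_{j-i}/i!$. In particular $(Q-I)^{j+1}V_j=0$.
\item Up to an element of $\sS$, the function $V_j$ is a polynomial in $y$ with H\"older coefficients in $x$ and with leading term $(2/\sigma^2)^jy^{2j+1}/(2j+1)!$.
\item $\rho_0(F)=\frac{\sigma^2}{2}\lim_{y\to\infty}\sum_{n\ge0}Q^nF(x,y)$ for every $x\in\X$.
\end{enumerate}
\end{theorem}

Thus, at every order, the dependence on the starting point separates from the dependence on the target. For $K=1$ one recovers the leading term of \cite{GQX2} in case (I), and its counterpart in case (P), with a relative error $O(1/n)$ whenever this term is nonzero.

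\begin{corollary}\label{cor-exit}
Assume \textbf{A1}--\textbf{A3}. There are linear combinations $W_j$ of $V_0,\ldots,V_j$, with $W_0=2V_0/(\sigma\sqrt{2\pi})$, such that for every $K\ge1$, uniformly in $x\in\X$, $y\ge0$ and $n\ge1$,
\[
\PP(\tau_{x,y}>n)=\sum_{j=0}^{K-1}\frac{W_j(x,y)}{n^{j+1/2}}+O\Big(\frac{(1+y)^{2K+1}}{n^{K+1/2}}\Big).
\]
The probability $\PP(\tau_{x,y}=n+1)$ has the expansion \eqref{eq-ballot} with $F(x,y)=\one_+(y)\PP(\tau_{x,y}=1)$.
\end{corollary}

Our assumptions of invertibility and of an exponential moment are not made in \cite{GX}, so these results do not contain those of \cite{GX}. The series are asymptotic, and we make no claim about their convergence.

\begin{remark}\label{rem-fail}
The condition on spectral radii in (P) cannot be replaced by non-arithmeticity. Take the $\ell^1$ norm and $g_n=e^{\xi_n}g_0$, where $g_0$ is a fixed invertible matrix with positive entries and column sums $1$. Let $\xi_n$ be centered and take three rationally independent values. Then $S_n^x=\xi_1+\dots+\xi_n$ is non-arithmetic and takes $O(n^2)$ values. Since $\PP(S_n^x\in[0,1],\tau_{x,0}>n)\ge cn^{-3/2}$ for large $n$ (see \cite{Don}), there is $z_n\in[0,1]$ with $\PP(S_n^x=z_n,\tau_{x,0}>n)\ge cn^{-7/2}$. But a given $z$ is a possible value of $S_n^x$ for at most one $n$, so an expansion for $F=\one_{\X\times\{z\}}$ could only have zero coefficients. Hence \eqref{eq-ballot} fails for $K=3$ on the bounded set $\{\one_{\X\times\{z\}}:z\in[0,1]\}$.
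\end{remark}

\subsection{Proof method}
There are two difficulties. The first is that the law of $S_n^x$ may be purely atomic, while an error $O(n^{-K})$ for intervals requires control of its Fourier transform at frequencies $t$ as large as any power of $n$. We show that a random word of length $O(\log|t|)$ produces a cross-ratio of size about $1/|t|$ with probability at least $c/\log|t|$. This yields enough cancellation (Proposition \ref{prop-cramer}). The use of such cross-ratios goes back to Dolgopyat \cite{Dol}. For matrix products, see Boyer \cite{Boy}, and Li \cite{Li}, who proves a stronger estimate on split semisimple groups by sum-product methods. The argument given here is elementary and also applies to reducible positive matrices.

The second difficulty is that killing creates new discontinuities at each step. The operator $Q$ therefore does not act on the H\"older spaces on which the spectral theory is available. We use neither a spectral theory for $Q$ nor time reversal. Instead we prove a priori that $\sum_ns^nQ^nf$ is regular in the weak sense measured by $\Omega_\gamma$, a seminorm in the spirit of Keller \cite{Kel} and Saussol \cite{Sau}. This function solves the equation of the free walk, with a source concentrated near the barrier, so the free local limit theorem describes it away from the barrier. Each use of this argument lowers $\gamma$. The loss is harmless, because the local limit theorem holds with an error $O(n^{-K})$ for every $\gamma>0$.

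We then build an approximate generating function as the sum of an exponential solution and a boundary layer, and prove that the error is smooth in $s$. The coefficients are read off as in singularity analysis \cite{FO}.

\section{Preliminary results}

Conditions \textbf{A1}--\textbf{A3} are assumed from now on.

\subsection{Contraction properties and transfer operators}
We use two classical facts. First,
\begin{equation}\label{contr}
\sup_{x,x'\in\X}\E\,\dd(X_n^x,X_n^{x'})\le Ce^{-cn}.
\end{equation}
See \cite[Chapter V, Proposition 2.3]{BL} in case (I). In case (P) this holds for Hennion's metric, which dominates a multiple of $\dd$; see \cite{Hen,HH08}. Second, let $\nu^*$ be an invariant probability measure on $\X$ for the transposed matrices. In case (I), $\nu$ and $\nu^*$ give no mass to proper projective subspaces \cite[Chapter III, Proposition 2.3]{BL}. In case (P) they are carried by the lines with strictly positive coordinates. Indeed, this set is stable, and a positive matrix maps all of $\X$ into it.

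Two lines $x,x'$ have unit representatives with $|x-x'|\le C\dd(x,x')$. We also have
\begin{equation}\label{elem}
\frac{|gx'|}{|gx|}\le1+C\frac{\|g\|}{|gx|}\,\dd(x,x'),\qquad
\dd(g\cdot x,g\cdot x')\le C\frac{\|\wedge^2g\|}{|gx|\,|gx'|}\,\dd(x,x').
\end{equation}

\begin{lemma}\label{lem-Xi}
Let $\Xi_x=\sup_n\|G_n\|/|G_nx|$. If $\alpha\in(0,1]$ is small enough, then
\[
\sup_{x\in\X}\E\,\Xi_x^\alpha<\infty,\qquad \E\frac{\|\wedge^2G_n\|}{\|G_n\|^2}\le Ce^{-cn}.
\]
\end{lemma}

\begin{proof}
The coordinate lines $e_1,\ldots,e_d$ belong to $\X$, and $\|G_n\|\le C\max_i|G_ne_i|$. By \eqref{elem}, the ratio $|G_ne_i|/|G_nx|$ is a product of $n$ factors, of which the $k$-th is at most
\[
\min\{N(g_k)^2,\ 1+CN(g_k)^2d_k\},\qquad d_k=\dd(X_{k-1}^x,X_{k-1}^{e_i}).
\]
For small $c'>0$, let $T$ be the last $k$ with $N(g_k)^2d_k>e^{-c'k}$, and $T=0$ if there is none. By \eqref{contr}, \textbf{A2} and Markov's inequality, $\PP(T\ge k)\le Ce^{-ck}$. The ratio is at most $C\prod_{k\le T}N(g_k)^2$. Its moment of order $\alpha$ is thus at most $C\sum_k(\E N(g_1)^{4\alpha})^{k/2}\PP(T=k)^{1/2}$, which is finite for small $\alpha$. The second bound follows from \eqref{contr} and the inequality $\|\wedge^2G_n\|\le C\|G_n\|^2\max_{i,j}\dd(X_n^{e_i},X_n^{e_j})$.
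\end{proof}

Fix $\alpha$ such that \textbf{A2} and Lemma \ref{lem-Xi} hold. From now on all exponents $\gamma$ belong to $(0,\alpha/8]$, which is no restriction in the definition of $\sS$. Let $\sB_\gamma$ be the space of $\gamma$-H\"older functions on $\X$, with H\"older seminorm $[\,\cdot\,]_\gamma$. The operators
\[
P_\theta\varphi(x)=\E\big[e^{\theta S_1^x}\varphi(X_1^x)\big]
\]
are bounded on $\sB_\gamma$ and holomorphic in $\theta$ for $|\re\theta|<\alpha/2$. By \eqref{elem}, Lemma \ref{lem-Xi} and H\"older's inequality,
\[
\E\,\dd(X_n^x,X_n^{x'})^\gamma\le Ce^{-cn}\dd(x,x')^\gamma,\qquad \E|S_n^x-S_n^{x'}|^\gamma\le C\dd(x,x')^\gamma.
\]
Hence, for real $t$,
\begin{equation}\label{LY}
\|P_{it}^n\varphi\|_\infty\le\|\varphi\|_\infty,\qquad
[P_{it}^n\varphi]_\gamma\le C_1e^{-cn}[\varphi]_\gamma+C_1|t|^\gamma\|\varphi\|_\infty .
\end{equation}
In particular $\|P_0^n\varphi-\nu(\varphi)\|_{\sB_\gamma}\le Ce^{-cn}[\varphi]_\gamma$. By perturbation theory \cite{HH01}, for $\theta$ in a disc around $0$, which may depend on $\gamma$,
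\begin{equation}\label{spec}
\|P_\theta^n-\lambda(\theta)^n\Pi_\theta\|_{\sB_\gamma}\le Ce^{-cn},\qquad \Pi_\theta\varphi=\nu_\theta(\varphi)\,r_\theta,\qquad P_\theta r_\theta=\lambda(\theta)r_\theta .
\end{equation}
Here $\lambda(\theta)$, $r_\theta$ and $\nu_\theta$ are holomorphic, real for real $\theta$, and normalized by $\nu(r_\theta)=1$. At $\theta=0$ they equal $1$, $1$ and $\nu$. Let $\Lambda=\log\lambda$ and $\psi=\partial_\theta r_\theta|_{\theta=0}$. Differentiating the eigenvalue equation gives $\Lambda'(0)=0$ and
\begin{equation}\label{var}
\Lambda''(0)=\int\E\big(S_1^x+\psi(X_1^x)-\psi(x)\big)^2\nu(dx)=\sigma^2 .
\end{equation}

\subsection{A Cram\'er-type estimate}\label{sec-cramer}

\begin{proposition}\label{prop-cramer}
For any $\gamma$ and any $\delta,\ee>0$, there are $c,C>0$ such that
\[
\|P_{it}^n\|_{\sB_\gamma}\le C|t|\exp(-cn|t|^{-\ee})\qquad\text{for all } |t|\ge\delta,\ n\ge1 .
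\]
\end{proposition}

This implies $\sigma>0$. Otherwise \eqref{var} would give $P_{it}^ne^{it\psi}=e^{it\psi}$ $\nu$-almost everywhere, for all $t$ and $n$. The proof of the proposition rests on the following lemma.

\begin{lemma}\label{lem-cross}
Let $\ee\in(0,1/4)$, let $A$ be a large enough constant, and put $l=\lceil A\log|t|\rceil$. For large $|t|$ there is $k\le l$ with the following property. Let $g,h,h',x,x'$ be independent, with laws $\mu^{*k},\mu^{*l},\mu^{*l},\nu,\nu$. Then
\[
\Theta=\log\frac{|hgx|\,|h'gx'|}{|hgx'|\,|h'gx|}\qquad\text{satisfies}\qquad \PP\big(|t|^{-\ee}\le|t\Theta|\le1\big)\ge\frac cl .
\]
\end{lemma}

\begin{proof}
\emph{Step 1: a seminorm.} Let $\xi,\xi'$ have law $\nu^*$, with $\xi,\xi',x,x'$ independent. For a fixed matrix $g$ put
\[
W(g)=\langle\xi,gx\rangle\langle\xi',gx'\rangle-\langle\xi,gx'\rangle\langle\xi',gx\rangle=\langle\xi\wedge\xi',(\wedge^2g)(x\wedge x')\rangle .
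\]
Let $U$ and $U^*$ be the linear spans of $\supp\nu$ and $\supp\nu^*$. Let $\beta(g)$ be the norm of the bilinear form $(a,b)\mapsto\langle a,(\wedge^2g)b\rangle$ on $\wedge^2U^*\times\wedge^2U$. Then $|W(g)|\le C\beta(g)$. A bilinear form on this product that vanishes almost surely at $(\xi\wedge\xi',x\wedge x')$ is zero. By equivalence of norms in finite dimension, $\E W(g)^2\ge c\beta(g)^2$. So there is $c_0>0$ such that, for every $g$,
\begin{equation}\label{PZ}
\PP\big(|W(g)|\ge c_0\beta(g)\big)\ge c_0 .
\end{equation}

We claim that $\beta(I)>0$. In case (I) this is clear, since $U=U^*=\R^d$ and $d\ge2$. In case (P), denote by $\xi_g$ and $x_g$ the left and right Perron eigenvectors of a positive matrix $g\in\Gamma_\mu$. They belong to $\supp\nu^*$ and $\supp\nu$, because these sets are closed and invariant. If $\beta(I)=0$, then for all positive $g,h\in\Gamma_\mu$,
\[
\langle\xi_g,x_h\rangle\langle\xi_{gh},gx_h\rangle=\langle\xi_g,gx_h\rangle\langle\xi_{gh},x_h\rangle .
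\]
Since $gx_h=ghx_h/\spr(h)$, this reads $\spr(gh)/\spr(h)=\spr(g)$, contrary to (P).

We also have
\begin{equation}\label{nonconc}
\lim_{\eta\to0}\sup_{x_0\in\X}\PP\big(|\langle\xi,x_0\rangle|\le\eta\big)=0,\qquad
\lim_{\eta\to0}\sup_{g\in\Gamma_\mu}\PP\big(|\langle\xi,gx\rangle|\le\eta\|g\|\big)=0 .
\end{equation}
Indeed, $\langle\xi,x_0\rangle\ne0$ almost surely for each $x_0\in\X$. Likewise $\langle\xi,gx\rangle\ne0$ almost surely for each nonzero matrix $g$, assumed nonnegative in case (P). The uniformity follows by compactness.

\emph{Step 2: choice of $k$.} Put $\beta_k=\beta(G_k)/\|G_k\|^2$. Since the transpose of $g_k$ maps $U^*$ onto itself, $\beta_k\ge cN(g_k)^{-4}\beta_{k-1}$. Also $\beta_0>0$, and $\E\beta_k\le Ce^{-ck}$ by Lemma \ref{lem-Xi}. With probability tending to $1$ as $|t|\to\infty$, we have $\beta_l\le|t|^{-2}$ and $cN(g_k)^{-4}\ge|t|^{-\ee/4}$ for all $k\le l$. On this event, the first $k$ with $\beta_k\le|t|^{-1-\ee/4}$ satisfies
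\begin{equation}\label{window}
|t|^{-1-\ee/2}\le\beta_k\le|t|^{-1-\ee/4}.
\end{equation}
Hence there is a deterministic $k\le l$ for which \eqref{window} has probability at least $1/(2l)$.

\emph{Step 3: the cross-ratio.} Condition on a value $g$ of $G_k$ that satisfies \eqref{window}. By stationarity we may take $\xi=h^{\rm T}\cdot\xi_0$ and $\xi'=h'^{\rm T}\cdot\xi_0'$, where $\xi_0,\xi_0'$ have law $\nu^*$ and are independent of each other and of everything else. Then
\[
\frac{|\langle\xi,gx\rangle|}{|\langle\xi,gx'\rangle|}=\frac{|hgx|}{|hgx'|}\cdot\frac{|\langle\xi_0,hg\cdot x\rangle|}{|\langle\xi_0,hg\cdot x'\rangle|}.
\]
By \eqref{contr} and \eqref{nonconc}, with probability tending to $1$ uniformly in $g$, we have $\dd(hg\cdot x,hg\cdot x')\le|t|^{-4}$ and $|\langle\xi_0,hg\cdot x\rangle|\ge|t|^{-1}$. The last factor is then $1+O(|t|^{-3})$. The same holds for $h'$, and therefore
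\[
\Theta=\log\Big|1+\frac{W(g)}{\langle\xi,gx'\rangle\langle\xi',gx\rangle}\Big|+O(|t|^{-3}).
\]
By \eqref{nonconc}, the modulus of the denominator lies between $c\|g\|^2$ and $C\|g\|^2$ with probability at least $1-c_0/2$. In view of \eqref{PZ}, we get $c\beta_k\le|\Theta|\le C\beta_k$ with conditional probability at least $c_0/4$. Together with \eqref{window}, this proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-cramer}]
Let $\ee<1/4$ and let $|t|$ be large. Use the norm
\[
\|\varphi\|_{(t)}=\max\big\{\|\varphi\|_\infty,\ [\varphi]_\gamma/(4C_1|t|^\gamma)\big\},
\]
for which the powers of $P_{it}$ are uniformly bounded by \eqref{LY}. Let $\|\varphi\|_{(t)}\le1$, take $k$ and $l$ from Lemma \ref{lem-cross}, and put $\varphi_1=P_{it}^{k+l}\varphi$. Thus $\varphi_1(x)$ is the expectation over $g$ and $h$ of $Z(h,g,x)=|hgx|^{it}\varphi(hg\cdot x)$. Two applications of the Cauchy--Schwarz inequality give
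\[
\nu(|\varphi_1|)^4\le\Big(\E\big[Z(h,g,x)\overline{Z(h',g,x)}\big]\Big)^2
\le\E\big[Z(h,g,x)\overline{Z(h',g,x)}\,\overline{Z(h,g,x')}Z(h',g,x')\big].
\]
If $A$ is large, \eqref{contr} shows that $\E|\varphi(hg\cdot x)-\varphi(hg\cdot x')|\le|t|^{-1}$, and the same holds for $h'$. Therefore
\[
\nu(|\varphi_1|)^4\le\E\big[\cos(t\Theta)\,|\varphi(hg\cdot x)|^2|\varphi(h'g\cdot x)|^2\big]+\frac2{|t|}\le1-\frac{c|t|^{-2\ee}}{l}+\frac2{|t|}.
\]
Next, $|P_{it}^l\varphi_1|\le P_0^l|\varphi_1|\le\nu(|\varphi_1|)+|t|^{-1}$, again for large $A$. So $\|P_{it}^{k+2l}\varphi\|_\infty\le1-|t|^{-3\ee}$. By \eqref{LY}, the second term in $\|P_{it}^{k+2l}\varphi\|_{(t)}$ is at most $1/2$. Hence $\|P_{it}^{k+2l}\|_{(t)}\le1-|t|^{-3\ee}$. Iterating, we obtain the proposition for large $|t|$, with $4\ee$ in place of $\ee$.

By continuity of $t\mapsto P_{it}$, it remains to show that $P_{it}$ has spectral radius less than $1$ for each $t\ne0$. Suppose not. By \eqref{LY} and the theorem of Ionescu Tulcea and Marinescu (see \cite{HH01}), there is $\varphi\in\sB_\gamma$ with $\|\varphi\|_\infty=1$ and $P_{it}\varphi=e^{ia}\varphi$, where $a\in\R$. Since $|\varphi|\le P_0^n|\varphi|\to\nu(|\varphi|)$, we have $|\varphi|=1$ on $\supp\nu$. Thus $|gx|^{it}\varphi(g\cdot x)=e^{ia}\varphi(x)$ for $x\in\supp\nu$ and $\mu$-almost every $g$. Raising this identity to the power $m$ shows that $|P_{imt}^n(\varphi^m)|=1$ on $\supp\nu$ for all $n$. For large $m$ this contradicts the first part.
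\end{proof}

\subsection{A local limit theorem}
Let $Pf(x,y)=\E f(X_1^x,y+S_1^x)$, so that $Qf=P(\one_+f)$. Multiplication by $\one_\pm$ is bounded for each norm $\|\cdot\|_{p,\gamma}$.

\begin{lemma}\label{lem-reg}
For $n\ge1$ and $f\in\sS$,
\[
\|P^nf\|_p+\|Q^nf\|_p\le Cn^p\|f\|_p,\qquad \Omega_{\gamma/2}(P^nf)+\Omega_{\gamma/2}(Q^nf)\le Cn\|f\|_{2,\gamma}.
\]
\end{lemma}

\begin{proof}
Let $H_n=\sum_{k\le n}\log N(g_k)$, so that $|S_n^x|\le H_n$ for all $x$. The first bound follows from $1+|y|\le(1+|y+S_n^x|)(1+H_n)$.

For the second, fix $x$ and $\eta$. The quantities $\omega_\eta(P^nf)(x,y)$ and $\omega_\eta(Q^nf)(x,y)$ are bounded by the expectation of the oscillation of the corresponding integrand, as its starting point $(x',y')$ runs over the ball of radius $\eta$ around $(x,y)$. For any realization of the matrices, the integral in $y$ of this oscillation is at most $C(1+H_n)\|f\|_2$. This settles the case where $\eta$ is bounded below. By Lemma \ref{lem-Xi} and the Cauchy--Schwarz inequality, it also bounds the contribution of the event $\{\Xi_x>\eta^{-1/4}\}$ by $Cn\eta^{\alpha/8}\|f\|_2$.

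On the complementary event, $|G_kx'-G_kx|\le C\eta^{3/4}|G_kx|$ for all $k$. So, for small $\eta$, all trajectories started in the ball stay at distance less than $\sqrt\eta$ from the one started at $(x,y)$. The oscillation is then at most
\[
\omega_{\sqrt\eta}f(X_n^x,y+S_n^x)+2\|f\|_0\sum_{k=1}^n\one_{\{|y+S_k^x|\le\sqrt\eta\}},
\]
whose integral in $y$ is at most $\eta^{\gamma/2}\Omega_\gamma(f)+4n\sqrt\eta\,\|f\|_0$.
\end{proof}

Put $\widehat f(\theta)=\int e^{-\theta y}f(\cdot,y)\,dy$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{hat}
\|\partial_t^j\widehat f(it)\|_{\sB_{\gamma/2}}\le C\|f\|_{2j+2,\gamma},\qquad t\in\R,\ j\ge0 .
\end{equation}
Given $\gamma$, choose $\delta>0$ such that, on a neighborhood of the disc $|\theta|\le2\delta$, \eqref{spec} holds on $\sB_{\gamma/2}$, $|\Lambda|\le1$ and $|\Lambda(\theta)-\sigma^2\theta^2/2|\le\sigma^2|\theta|^2/4$. Let $\chi:\R\to[0,1]$ be smooth, supported in $(-2\delta,2\delta)$ and equal to $1$ on $[-\delta,\delta]$. Define
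\[
M_nf(x,y)=\frac1{2\pi}\int\chi(t)\,\lambda(it)^ne^{ity}\,\big(\Pi_{it}\widehat f(it)\big)(x)\,dt .
\]

\begin{proposition}\label{prop-llt}
For all $p\ge2$ and $K\ge1$, all $f\in\sS$ and all $n\ge0$,
\[
\|P^nf-M_nf\|_{p,\gamma/4}\le C(n+1)^{-K}\|f\|_{2p+4,\gamma}.
\]
\end{proposition}

\begin{proof}
Assume $\|f\|_{2p+4,\gamma}\le1$. Integration by parts, \eqref{hat} and Lemma \ref{lem-reg} show that $\|P^nf-M_nf\|_{p+1}$ and $\Omega_{\gamma/2}(P^nf-M_nf)$ grow at most polynomially in $n$. For any function $h$,
\[
\|h\|_p\le\|h\|_0^{1/(p+1)}\|h\|_{p+1}^{p/(p+1)},\qquad \Omega_{\gamma/4}(h)\le C\|h\|_2^{1/2}\,\Omega_{\gamma/2}(h)^{1/2}.
\]
It is thus enough to prove that $\|P^nf-M_nf\|_0$ decays faster than any power of $n$.

Let $A\ge1$, $n\ge3$ and $\eta=n^{-A}$. Let $\varsigma$ be a smooth probability density supported in $(-1,1)$, and put $\varsigma_\eta=\eta^{-1}\varsigma(\cdot/\eta)$. Convolution acts on the variable $y$. Suppose that $\|h\|_2\le C$ and $\sup_t\|\widehat h(it)\|_{\sB_{\gamma/2}}\le C/\eta$. By Fourier inversion,
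\begin{equation}\label{inv}
P^n(h*\varsigma_\eta)(x,y)=\frac1{2\pi}\int e^{ity}\,\widehat\varsigma(i\eta t)\,\big(P_{it}^n\widehat h(it)\big)(x)\,dt .
\end{equation}
The range $|t|>\eta^{-2}$ contributes $O(\eta)$, because $\widehat\varsigma$ decays rapidly. By Proposition \ref{prop-cramer} with $\ee=1/(4A)$, the range $\delta\le|t|\le\eta^{-2}$ contributes $O(n^{5A}e^{-c\sqrt n})$. So inserting the factor $\chi(t)$ changes \eqref{inv} by $O(\eta)$. For $h=f$, \eqref{spec} then gives
\[
P^n(f*\varsigma_\eta)=M_nf+O(\eta).
\]

To remove the convolution, define, for $a\in\X\times\R$ and with the maximum distance on this product,
\[
h(a)=\sup_{a'}\ \omega_{2\eta}f(a')\,\big(1-\operatorname{dist}(a,a')/\eta\big)^+ .
\]
Then $\omega_{2\eta}f\le h\le\omega_{3\eta}f$, and $h(\cdot,y)$ is Lipschitz with constant $C\eta^{-1}(1+|y|)^{-2}$. So \eqref{inv} and the estimates following it apply to $h$. Moreover $|f-f*\varsigma_\eta|\le\omega_\eta f\le h*\varsigma_\eta$, and $\|P_{it}^n\widehat h(it)\|_\infty\le\sup_x\int h(x,y)\,dy\le C\eta^\gamma$. Therefore
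\[
|P^nf-P^n(f*\varsigma_\eta)|\le P^n(h*\varsigma_\eta)\le C\eta^\gamma .
\]
Hence $\|P^nf-M_nf\|_0\le Cn^{-A\gamma}$, where $A$ is arbitrary.
\end{proof}

\subsection{Bounds for the killed walk}

\begin{lemma}\label{lem-green}
For all $x\in\X$ and $y\in\R$,
\[
\PP(\tau_{x,y}>n)\le C\frac{1+|y|}{\sqrt n},\qquad \sum_{n\ge0}Q^n|f|(x,y)\le C\|f\|_3 .
\]
\end{lemma}

\begin{proof}
The case $y<0$ follows from the case $y\ge0$, by monotonicity for the first bound and by the Markov property for the second. So let $y\ge0$, and write $\tau=\tau_{x,y}$ and $Y_n=y+S_n^x$. Fix a small $\theta_1\le\alpha/4$. For $\theta\in(0,\theta_1]$ put $e(x,y)=e^{-\theta y}r_{-\theta}(x)$ and $\lambda=\lambda(-\theta)$. Then $Pe=\lambda e$, $\lambda\ge1+c\theta^2$ and $|r_{-\theta}-1|\le C\theta\le1/2$. With $\Sigma_n=\sum_{k<n}Q^ke(x,y)$, we have
\begin{equation}\label{dynkin}
\E\,e(X^x_{n\wedge\tau},Y_{n\wedge\tau})=e(x,y)+(\lambda-1)\Sigma_n .
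\end{equation}
By \textbf{A2}, for $a\ge0$,
\[
\PP(\tau\le n,\ Y_\tau<-a)\le Ce^{-\alpha a}\sum_{k<n}\E[e^{-\alpha Y_k};\tau>k]\le Ce^{-\alpha a}\Sigma_n .
\]
So the left side of \eqref{dynkin} is at most $2e^{\theta a}+Ce^{-\alpha a/2}\Sigma_n$. Taking $\theta=\theta_1$ and $a$ large, we find that $\Sigma_n\le C$ for this value of $\theta$. Consequently $\PP(\tau<\infty,Y_\tau<-a)\le Ce^{-\alpha a}$, uniformly in $x$ and $y$. It follows that, for all $\theta\le\theta_1$,
\begin{equation}\label{under}
\E\big(e(X^x_{n\wedge\tau},Y_{n\wedge\tau})-1\big)^+\le C\theta .
\end{equation}
Now \eqref{dynkin} gives $\Sigma_n\le C\theta^{-2}$. Since $(1+y)^{-3}\le C\int_0^{\theta_1}\theta^2e^{-\theta y}d\theta$, the second bound follows.

Finally, $\lambda^{-n}e(X_n^x,Y_n)$ is a martingale. By optional stopping and \eqref{under},
\[
1-C\theta(1+y)\le e(x,y)\le\E\lambda^{-(n\wedge\tau)}+C\theta .
\]
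Thus $(1-\lambda^{-n})\PP(\tau>n)\le C\theta(1+y)$. Take $\theta=\theta_1/\sqrt n$.
\end{proof}

\section{Proof of Theorem \ref{thm-uniform}}

\subsection{The Green operator}
For $|s|<1$ let $\cR(s)=\sum_{n\ge0}s^nP^n$. We write $\cR(s)=M(s)+T(s)$, where $T(s)=\sum_ns^n(P^n-M_n)$ and
\begin{equation}\label{Ms}
M(s)f(x,y)=\frac1{2\pi}\int\frac{\chi(t)\,e^{ity}\,(\Pi_{it}\widehat f(it))(x)}{1-s\lambda(it)}\,dt .
\end{equation}
By Proposition \ref{prop-llt}, each $s$-derivative of $T(s)f$ is bounded in $\sS$, uniformly in $|s|<1$. On the support of $\chi$, the quantity $|1-s\lambda(it)|$ is at least $1-|\lambda(it)|\ge ct^2$, and also at least $|1-s|-Ct^2$. Hence
\begin{equation}\label{denom}
|1-s\lambda(it)|\ge c(|1-s|+t^2).
\end{equation}
Integrating by parts in \eqref{Ms}, we obtain, for $p\ge2$,
\begin{equation}\label{Rs}
\|\cR(s)f\|_p\le C|1-s|^{-p-1}\|f\|_{2p+4,\gamma}.
\end{equation}
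In the same way, each $s$-derivative of $\cR(s)f$ is bounded in $\sS$ as long as $s$ stays away from $1$.

The Green operator $\cG(s)=\sum_{n\ge0}s^nQ^n$ acts on bounded functions when $|s|<1$. By Lemma \ref{lem-green}, it is defined on $\sS$ for $|s|\le1$.

\begin{proposition}\label{prop-G}
\begin{enumerate}
\item For each $k\ge0$ there is a number $m_k$, depending only on $k$, such that
\[
\|\partial_s^k\cG(s)f\|_0\le C|1-s|^{-m_k},\qquad |s|<1,
\]
uniformly for $f$ in any bounded subset of $\sS$.
\item For $f\in\sS$ we have $\cG(1)f=a\one_++h$ with $a\in\mathbb C$ and $h\in\sS$. The linear map $f\mapsto(a,h)$ sends bounded sets to bounded sets.
\end{enumerate}
\end{proposition}

It is essential that $m_k$ does not depend on the exponent $\gamma$ of the bounded set.

\begin{proof}
\emph{Step 1: a priori regularity.} Let $|s|\le1$ and $u_s=\cG(s)f$. By Lemma \ref{lem-green}, $\|u_s\|_0\le C\|f\|_3$ and
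\[
\Big|u_s-\sum_{k<n}s^kQ^kf\Big|\le|Q^nu_s|\le C\|f\|_3\frac{1+|y|}{\sqrt n}.
\]
Apply Lemma \ref{lem-reg} to the finite sum, with $n=\lceil\eta^{-\gamma/5}\rceil$. This gives, for $L\ge1$ and $\eta\le1$,
\begin{equation}\label{locreg}
\sup_x\int_{-L}^L\omega_\eta u_s\,dy\le C\|f\|_{3,\gamma}\big(n^2\eta^{\gamma/2}+L^2n^{-1/2}\big)\le C\|f\|_{3,\gamma}\,L^2\eta^{\gamma/10}.
\end{equation}
If a function $h$ satisfies the bound \eqref{locreg}, then the choice $L=\eta^{-\gamma/30}$ shows that
\begin{equation}\label{locglob}
\Omega_{\gamma/30}(h)\le C(\|f\|_{3,\gamma}+\|h\|_2).
\end{equation}
We have $u_s=f+sP(\one_+u_s)$, and for $y<0$ the last term is at most $Ce^{-\alpha|y|}\|f\|_3$ in modulus. By \eqref{locglob}, $\|\one_-u_s\|_{p,\gamma/30}\le C\|f\|_{p,\gamma}$ for $p\ge3$. Therefore
\begin{equation}\label{source}
(I-sP)u_s=f_s,\qquad f_s:=f-sP(\one_-u_s),\qquad \|f_s\|_{p,\gamma/60}\le C\|f\|_{p,\gamma}.
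\end{equation}

\emph{Step 2: proof of (1).} For $|s|<1$, \eqref{source} gives $u_s=\cR(s)f_s$. By \eqref{Rs} and \eqref{locglob}, for $p\ge3$,
\[
\|\cG(s)f\|_{p,\gamma/30}\le C|1-s|^{-p-1}\|f\|_{2p+4,\gamma}.
\]
Now $\partial_s^k\cG(s)=k!\,(\cG(s)Q)^k\cG(s)$, and $\|Qf\|_{p,\gamma/2}\le C\|f\|_{p,\gamma}$. Apply the last display $k+1$ times. With $p_0=3$ and $p_{i+1}=2p_i+4$, we get (1) for $m_k=\sum_{i\le k}(p_i+1)$.

\emph{Step 3: proof of (2).} Let $f$ run over a bounded set, let $s\in(0,1)$, and fix $x$. All bounds below are uniform in $f$, $s$ and $x$. Put $m_s(y)=M(s)f_s(x,y)$. Then $u_s(x,y)-m_s(y)=T(s)f_s(x,y)=O((1+|y|)^{-p})$ for every $p$. In particular $m_s$ is bounded. Moreover
\[
m_s''(y)=\frac1{2\pi}\int\frac{-t^2}{1-s\lambda(it)}\,\varphi_s(t)\,e^{ity}dt,\qquad \varphi_s(t)=\chi(t)\big(\Pi_{it}\widehat{f_s}(it)\big)(x).
\]
By \eqref{hat} and \eqref{source}, every derivative of $\varphi_s$ is bounded. Along some sequence $s\to1$, the functions $\varphi_s$ thus converge in $C^\infty$ to a function $\varphi$. By \eqref{denom} and dominated convergence, $m_s''$ converges uniformly to the inverse Fourier transform $b$ of $-t^2\varphi(t)/(1-\lambda(it))$. This last function is smooth, so $b$ decays rapidly. Along a further subsequence, $m_s$ converges locally uniformly to a bounded function $m$ with $m''=b$. Boundedness forces $m'(+\infty)=0$, so that
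\[
m(y)=a(x)+\int_y^\infty(y'-y)\,b(y')\,dy'
\]
for some number $a(x)$. Since $u_s\to u_1$ pointwise, we conclude that $u_1(x,y)=a(x)+O((1+y)^{-p})$ for $y\ge0$ and every $p$.

Averaging over $y\in[L,L+1]$ and using \eqref{locreg}, we get $|a(x)-a(x')|\le CL^2\dd(x,x')^{\gamma/10}+C/L$ for all $L\ge1$. So $a$ is H\"older continuous. Letting $y\to\infty$ in $u_1=f+Qu_1$ gives $a=P_0a$, and hence $a$ is constant. Thus $h=u_1-a\one_+$ decays rapidly in both directions, and it is bounded in $\sS$ by \eqref{locglob}.
\end{proof}

\subsection{Expansion of the Green operator}\label{sec-exp}
From now on $Q$ and $\cG(s)$ act on functions on $\X\times\R_+$. This makes sense because $Qf$ only involves the values of $f$ on this set. Let $\sS_+$ consist of the elements of $\sS$ that vanish for $y<0$. For a function $f$ on $\X\times\R$ put $Bf=\one_+P(\one_-f)$, so that $Pf=Qf+Bf$ on $\X\times\R_+$.

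We use the variables
\[
s=e^{-\zeta},\qquad \zeta=w^2,
\]
and put $\kappa=\sqrt2/\sigma$. There is a holomorphic function $\theta(w)=\kappa w+O(w^2)$, with real Taylor coefficients, such that $\Lambda(\theta(w))=w^2$. Let
\[
e_w(x,y)=e^{\theta(w)y}\,r_{\theta(w)}(x),\qquad b_w=sBe_w .
\]
Since $sPe_{\pm w}=e_{\pm w}$, we have
\begin{equation}\label{ew}
(I-sQ)e_{\pm w}=b_{\pm w}\quad\text{on }\X\times\R_+ .
\end{equation}
For a small $w_0>0$ consider the sectors
\[
\Sigma=\{|\arg w|<\pi/4,\ 0<|w|<w_0\},\qquad \Sigma'=\{|\arg w|<\pi/3,\ 0<|w|<2w_0\}.
\]
On $\Sigma$ we have $|s|<1$ and $|1-s|\ge c|w|^2$. On $\Sigma'$ we have $\re\theta(w)\ge\kappa|w|/4$ and $\re\theta(-w)\le-\kappa|w|/4$, so $e_{-w}$ is bounded on $\X\times\R_+$.

A family $f(w)\in\sS$, $w\in\Sigma$, is called \emph{smooth} if it is pointwise holomorphic in $w$ and each of its $w$-derivatives is bounded in $\sS$. The derivatives then have pointwise limits at $w=0$, and these lie in $\sS$ by Fatou's lemma. So $f$ has a Taylor series $\sum_jw^jf_j$ with $f_j\in\sS$. By Taylor's integral formula, the remainder of order $J$ is $w^J$ times a smooth family.

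The families $b_w$ and $b_{-w}$ are smooth. By Cauchy's formula it suffices to check that $b_w$ is bounded in $\sS$ for $w$ in a small disc, on which we may assume $|\theta(w)|\le\alpha/4$. For $L\ge0$, the function $\one_{\{-L\le y<0\}}e_w$ has norm $\|\cdot\|_{2,\gamma}$ at most $Ce^{\alpha L/2}$, and by \textbf{A2},
\[
|B(\one_{\{y<-L\}}e_w)|\le Ce^{-3\alpha(y+L)/4}.
\]
For $L=0$ this gives the decay in $y$. By Lemma \ref{lem-reg} it also gives $\int\omega_\eta b_w\,dy\le Ce^{\alpha L/2}\eta^{\gamma/2}+Ce^{-3\alpha L/4}$. It remains to take for $L$ a small multiple of $\log(1/\eta)$.

\begin{proposition}\label{prop-exp}
\begin{enumerate}
\item For each formal series $f(w)\in\sS_+[[w]]$ there is a unique pair of formal series $a(w)\in\mathbb C[[w]]$, $h(w)\in\sS_+[[w]]$ such that
\begin{equation}\label{formal}
a(w)\,b_{-w}+(I-e^{-w^2}Q)\,h(w)=f(w).
\end{equation}
\item Let $f(w)\in\sS_+$ be a smooth family, and let $a,h$ correspond to its Taylor series. Let $a^J,h^J$ be the sums of their terms of degree less than $J$. For each $k$ there is $n_k$, depending only on $k$, such that for every $J$,
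\begin{equation}\label{approx}
\cG(s)f(w)=a^J(w)\,e_{-w}+h^J(w)+\mathcal E_J(w),\qquad \max_{j\le k}\|\partial_\zeta^j\mathcal E_J\|_0\le C|w|^{J-n_k}\quad\text{on }\Sigma .
\end{equation}
\end{enumerate}
The coefficients of $a$ and $h$ depend linearly on $f$. They are bounded, and \eqref{approx} is uniform, over any collection of families whose derivatives of each order are bounded in $\sS$.
\end{proposition}

\begin{proof}
By \eqref{ew}, $b_0=(I-Q)1$. The terms of degree $j$ in \eqref{formal} thus give
\[
(I-Q)(a_j+h_j)=\widetilde f_j,
\]
where $\widetilde f_j\in\sS_+$ is a linear function of $f_j$ and of the $a_i,h_i$ with $i<j$. Since $Q^n1\to0$, the only bounded solution is $\cG(1)\widetilde f_j$. By Proposition \ref{prop-G}(2) it is the sum of a constant and an element of $\sS_+$, and this decomposition is unique. This proves (1) by induction.

For (2), it follows from \eqref{ew} and \eqref{formal} that $(I-sQ)(a^Je_{-w}+h^J)-f(w)$ is a smooth family whose Taylor coefficients of degree less than $J$ vanish. So it equals $w^J\widetilde f(w)$ for a smooth family $\widetilde f$. All functions involved are bounded and $|s|<1$, so we may apply $\cG(s)$. We get $\mathcal E_J=-w^J\cG(s)\widetilde f(w)$. Since $\partial_\zeta=(2w)^{-1}\partial_w$, Leibniz's rule and Proposition \ref{prop-G}(1) give \eqref{approx} with $n_k=2k+2m_k$. The regularity exponent of $\widetilde f$ deteriorates as $J$ grows, but this affects only the constant $C$.
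\end{proof}

We denote by $a^\circ,h^\circ$ the solution of \eqref{formal} for $f(w)=b_w$. Since $b_0=(I-Q)1$,
\begin{equation}\label{acirc}
a^\circ(0)=1,\qquad h^\circ(0)=0 .
\end{equation}

\subsection{Extraction of coefficients}
Fix a smooth function $\chi_0$, supported in $(-w_0^2/2,w_0^2/2)$ and equal to $1$ near $0$. For $n>2/w_0^2$ and a function $\Phi$ of $w\in\Sigma$, put
\[
I_n[\Phi]=\frac1{2\pi}\int\chi_0(t)\,e^{n\zeta}\,\Phi\,dt,\qquad \zeta=\frac1n+it,\quad w=\sqrt\zeta .
\]
For smaller $n$ both theorems are trivial.

\begin{lemma}\label{lem-transfer}
Let $k,m\ge0$ be integers. In each statement, the implied constant depends on $\Phi$ only through the assumed bounds.
\begin{enumerate}
\item If $\Phi=\sum_nu_ns^n$ for $|s|<1$, and $\Phi$ and its first $k$ derivatives are bounded on each set $\{|s|<1,\ |1-s|\ge c\}$, then $u_n=I_n[\Phi]+O(n^{-k})$.
\item If $\Phi$ and its first $k$ derivatives in $\zeta$ are bounded on $\Sigma$, then $I_n[\Phi]=O(n^{-k})$.
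\item If $\Phi$ is holomorphic on $\Sigma'$ and $|\Phi|\le|w|^m$ there, then $I_n[\Phi]=O(n^{-1-m/2})$.
\item Uniformly in $r\ge0$,
\[
I_n[w^{m-1}e^{-rw}]=(-\partial_r)^m\frac{e^{-r^2/(4n)}}{\sqrt{\pi n}}+O(n^{-k}e^{-cr}).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
We have $u_n=\frac1{2\pi}\int_{-\pi}^\pi e^{n\zeta}\Phi\,dt$, so (1) and (2) follow from $k$ integrations by parts in $t$. In (3), Cauchy's inequalities give $|\partial_\zeta^j\Phi|\le C|\zeta|^{m/2-j}$ on $\Sigma$. After $j>m/2+1$ integrations by parts we obtain the bound $Cn^{-j}\int_\R|\zeta|^{m/2-j}dt\le Cn^{-1-m/2}$.

For (4), recall that $e^{-rw}/w=\int_0^\infty e^{-\zeta\ell}(\pi\ell)^{-1/2}e^{-r^2/(4\ell)}d\ell$. For $r>0$, Laplace inversion and differentiation in $r$ give the formula without error term when $\chi_0$ is replaced by $1$. On the support of $1-\chi_0$ we have $|w|\ge c$ and $|\partial_\zeta^j(w^{m-1}e^{-rw})|\le C|w|^{m-1-2j}e^{-r|w|/2}$. Integration by parts shows that this part is $O(n^{-k}e^{-cr})$. The case $r=0$ follows by continuity.
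\end{proof}

\subsection{Proof of Theorem \ref{thm-uniform}}
Write $f^z(x,y)=f(x,y-z)$. The left side of \eqref{eq-uniform} equals
\[
Q^nF^z=P^nF^z-D_n,\qquad D_n=\E\big[F(X_n^x,y+S_n^x-z);\ \tau_{x,y}\le n\big].
\]

\emph{Step 1: the free walk.} By Proposition \ref{prop-llt}, $P^nF^z(x,y)=M_nF(x,y-z)+O(n^{-K})$. In the integral defining $M_n$, replace $t$ by $t/(\sigma\sqrt n)$. Expand $e^{n\Lambda(it)}$ and $\Pi_{it}\widehat F(it)$ by Taylor's formula, using $|\lambda(it)|\le e^{-ct^2}$ to bound the remainder. This is the usual Edgeworth computation. It gives the terms $p_j(x;v-u)\phi(v-u)$ of \eqref{eq-uniform}, with the stated error and the stated value of $p_0$.

\emph{Step 2: the generating function of $D_n$.} On $\X\times\R_+$ we have $(I-sQ)\cR(s)F^z=F^z+sB\cR(s)F^z$. Therefore
\begin{equation}\label{Ds}
D(s):=\sum_ns^nD_n=\cG(s)\big[sB(\cR(s)F)^z\big].
\end{equation}
If $f$ runs over a bounded subset of $\sS$ and $m\ge0$, then
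\begin{equation}\label{shift}
\{(1+z)^mBf^z:\ z\ge0\}\quad\text{is bounded in }\sS .
\end{equation}
Indeed, $\|\one_-f^z\|_p\le(1+z)^{-m}\|f\|_{p+m}$. The integral $\int\omega_\eta(\one_-f^z)\,dy$ is at most $C\eta^\gamma$, and also at most $C(1+z)^{-2m}$, hence at most $C\eta^{\gamma/2}(1+z)^{-m}$. Lemma \ref{lem-reg} now gives \eqref{shift}.

By \eqref{Ds}, \eqref{shift} and Proposition \ref{prop-G}(1), all derivatives of $D(s)$ are bounded away from $s=1$, uniformly in $x,y,z$. So Lemma \ref{lem-transfer}(1) gives $D_n=I_n[D]+O(n^{-K})$.

\emph{Step 3: the free resolvent for $y<0$.} Since $F$ has compact support, $\widehat F(\theta)$ is entire with values in $\sB_{\gamma/2}$. If $w_0$ is small, then for $w\in\Sigma$ the only zeros of $1-s\lambda(\theta)$ in $|\theta|\le2\delta$ are $\theta(w)$ and $\theta(-w)$, and they lie in $|\theta|<\delta/2$. In \eqref{Ms}, replace the segment $[-i\delta,i\delta]$ by the half-circle $\{|\theta|=\delta,\ \re\theta\ge0\}$. This crosses the pole $\theta(w)$ only. Since $s\lambda'(\theta(w))=\Lambda'(\theta(w))=2w/\theta'(w)$, we get
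\begin{equation}\label{residue}
\cR(s)F=\frac{\mathsf A(w)}{w}\,e_w+f(w)\quad\text{for }y<0,\qquad \mathsf A(w)=\tfrac12\theta'(w)\,\nu_{\theta(w)}\big(\widehat F(\theta(w))\big).
\end{equation}
Here $f(w)$ is $\one_-$ times the sum of $T(s)F$ and of the integral over the new contour.

On the new contour the denominator is bounded below, and $|e^{\theta y}|\le1$ for $y<0$. Integration by parts in $\theta$ produces no boundary terms, since all derivatives of $\chi$ vanish at $\pm\delta$ and $\pm2\delta$. So the contour integral, its H\"older constant in $x$ and its derivative in $y$ decay rapidly as $y\to-\infty$. The same holds for their derivatives in $s$. Hence $f(w)$ is a smooth family.

\emph{Step 4: structure of $D$.} By \eqref{Ds} and \eqref{residue},
\[
D=\frac{\mathsf A(w)}{w}\,e^{-\theta(w)z}\,\cG(s)b_w+\cG(s)\big[sBf(w)^z\big].
\]
Apply Proposition \ref{prop-exp} to both terms, with $J$ large. By \eqref{shift}, the coefficients for the second term decay rapidly in $z$. By Cauchy's inequalities, the $j$-th derivative in $\zeta$ of the factor in front of $\cG(s)b_w$ is $O(|w|^{-1-2j})$, uniformly in $z\ge0$. So, for $J$ large, the errors $\mathcal E_J$ contribute a function whose first $K$ derivatives in $\zeta$ are bounded. By Lemma \ref{lem-transfer}(2) it adds $O(n^{-K})$ to $D_n$. What remains of $D$ is
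\begin{equation}\label{four}
\frac1w\Big(A_1\,e^{\theta(-w)y-\theta(w)z}+A_2\,e^{-\theta(w)z}+A_3\,e^{\theta(-w)y}+A_4\Big).
\end{equation}
The $A_i$ are holomorphic and bounded in a fixed disc around $w=0$. They depend respectively on $x$, on $(x,y)$, on $(x,z)$ and on $(x,y,z)$, and they decay rapidly in those of the variables $y,z$ that they contain. Their Taylor coefficients of degree less than $K$ do not depend on $J$. The functions $A_3$ and $A_4$ contain a factor $w$. By \eqref{acirc}, at $w=0$ we have $A_2=0$ and $A_1=\mathsf A(0)=\frac\kappa2\iint F\,d\nu\,dy$.

\emph{Step 5: conclusion.} Write $\theta(-w)y=-\kappa wy+w\,(wy)\,\vartheta(w)$ with $\vartheta$ holomorphic, and expand the exponential of the last term in $w$, keeping $wy$ fixed. On $\Sigma'$ we have $|e^{-\kappa wy}|\le e^{-\kappa|w|y/2}$, which absorbs the growth of the remainder in $|w|y$. So, uniformly in $w\in\Sigma'$ and $y\ge0$,
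\[
e^{\theta(-w)y}=e^{-\kappa wy}\sum_{j<K}w^j\pi_j(wy)+O(|w|^K),
\]
where $\pi_j$ is a polynomial of degree at most $j$ and $\pi_0=1$. In the terms of \eqref{four} that decay rapidly in $y$, we use instead
\[
1=e^{-\kappa wy}\sum_{j<K}w^j\frac{(\kappa y)^j}{j!}+O(|w|^Ky^K),
\]
and absorb the powers of $y$ into the coefficients. We treat $z$ in the same way, and expand the $A_i$ in powers of $w$. With $r=\kappa(y+z)$, the expression \eqref{four} becomes
\[
\sum_{j<K}\ \sum_{i+i'\le j}c_{j,i,i'}(x,y,z)\,y^iz^{i'}\,w^{j+i+i'-1}e^{-rw}+O(|w|^{K-1})\qquad\text{on }\Sigma'.
\]
The functions $c_{j,i,i'}$ have the form stated in the theorem, and $c_{0,0,0}=\mathsf A(0)$. By Lemma \ref{lem-transfer}(3), the remainder contributes $O(n^{-(K+1)/2})$. Since $r/\sqrt{2n}=u+v$, Lemma \ref{lem-transfer}(4) with $m=j+i+i'$ gives
\[
y^iz^{i'}I_n[w^{m-1}e^{-rw}]=\frac{(-1)^m2^{(1-m)/2}\sigma^{i+i'}}{n^{(j+1)/2}}\,u^iv^{i'}\phi^{(m)}(u+v)+O(n^{-K}).
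\]
The function $u^iv^{i'}\phi^{(m)}(u+v)$ is $\phi(u+v)$ times a polynomial of degree at most $3j$. This proves \eqref{eq-uniform}, with $q_0=\sqrt2\,\mathsf A(0)=\sigma^{-1}\iint F\,d\nu\,dy$. \qed

\section{Proof of Theorem \ref{thm-ballot}}

\subsection{Polyharmonic functions}
In this subsection, $e_{\pm w}$, $b_{\pm w}$ and $s=e^{-w^2}$ stand for their Taylor series at $w=0$, and all identities are between formal series. Put
\[
\cV(w)=e_w-a^\circ(w)\,e_{-w}-h^\circ(w).
\]
By \eqref{ew} and \eqref{formal}, $(I-sQ)\cV=0$. Up to a scalar factor, this is the only solution of its kind.

\begin{lemma}\label{lem-unique}
Let $\mathcal W=a'(w)e_w+a''(w)e_{-w}+h(w)$, with $a',a''\in\mathbb C[[w]]$ and $h\in\sS_+[[w]]$. If $(I-sQ)\mathcal W=0$, then $\mathcal W=a'(w)\cV(w)$.
\end{lemma}

\begin{proof}
We have $\mathcal W-a'\cV=(a''+a'a^\circ)e_{-w}+(h+a'h^\circ)$. By \eqref{ew}, the pair $(a''+a'a^\circ,\ h+a'h^\circ)$ solves \eqref{formal} with $f=0$. So it is zero.
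\end{proof}

Define $V_0,V_1,\ldots$ by
\begin{equation}\label{defV}
\cV(w)-\cV(-w)=4\kappa w\sum_{j\ge0}w^{2j}V_j .
\end{equation}
Up to an element of $\sS_+[[w]]$, the left side is $(1+a^\circ(-w))e_w-(1+a^\circ(w))e_{-w}$. Together with \eqref{acirc}, this gives assertion (2) of the theorem. By Lemma \ref{lem-unique}, it also gives
\begin{equation}\label{Vodd}
\cV(w)-\cV(-w)=(1+a^\circ(-w))\,\cV(w).
\end{equation}
The identity $Q\cV(\pm w)=e^{w^2}\cV(\pm w)$ yields $QV_j=\sum_{i\le j}V_{j-i}/i!$. Since $V_0=y+O(1)$, $QV_0=V_0$ and $Q^n1\to0$, we have $\E[y+S_n^x;\tau_{x,y}>n]\to V_0(x,y)$. This proves (1).

Now let $F\in\sS$. We may replace $F$ by $\one_+F$. Let $a,h$ solve \eqref{formal} with $f(w)=F$, and put
\[
U(w)=a(w)e_{-w}+h(w)=\sum_{j\ge0}w^jU_j .
\]
Then $(I-sQ)U(\pm w)=F$. Lemma \ref{lem-unique} applies to $U(w)-U(-w)$, and with \eqref{defV} and \eqref{Vodd} it gives
\[
U(w)-U(-w)=-a(-w)\cV(w)=-\frac{a(-w)}{1+a^\circ(-w)}\ 4\kappa w\sum_{j\ge0}w^{2j}V_j .
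\]
The left side is odd in $w$ and $V_0\not\equiv0$, so the fraction is even. Write it as $\sigma^{-2}\sum_kw^{2k}\rho_k(F)$. This defines the linear forms $\rho_k$, and we obtain
\begin{equation}\label{Uodd}
U_{2j+1}=-\frac{2\kappa}{\sigma^2}\sum_{i=0}^jV_i\,\rho_{j-i}(F).
\end{equation}
Moreover $\rho_0(F)=\sigma^2a(0)/2$ and $a(0)=\lim_{y\to\infty}\cG(1)F(x,y)$. This proves (3).

\subsection{Proof of Theorem \ref{thm-ballot} and Corollary \ref{cor-exit}}
It remains to prove \eqref{eq-ballot}. By Propositions \ref{prop-G}(1) and \ref{prop-exp} and Lemma \ref{lem-transfer}(1)--(2), for $J$ large,
\[
Q^nF=I_n\big[a^J(w)e_{-w}+h^J(w)\big]+O(n^{-K-2}).
\]
On $\Sigma'$ we have $|e^{\theta(-w)y}|\le1$, so the $m$-th derivative in $w$ of the bracket is $O((1+y)^m)$. By Taylor's formula, the bracket equals
\[
\sum_{j\le2K}w^jU_j+O\big((1+y)^{2K+1}|w|^{2K+1}\big),\qquad |U_j|\le C(1+y)^j .
\]
By Lemma \ref{lem-transfer}(3), the remainder contributes $O((1+y)^{2K+1}n^{-K-3/2})$.

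Apply Lemma \ref{lem-transfer}(4) with $r=0$. The kernel appearing there is even in $r$, and $\partial_r^2$ acts on it as $\partial_n$. So, up to errors smaller than any power of $n$, we have $I_n[w^{2j}]=0$ and
\[
I_n[w^{2j+1}]=\partial_n^{j+1}\frac1{\sqrt{\pi n}}=-\frac1{2\sqrt\pi}\cdot\frac{(-1)^j(2j+1)!!}{2^j\,n^{j+3/2}} .
\]
Inserting \eqref{Uodd} and using $\kappa/(\sqrt\pi\,\sigma^2)=2/(\sqrt{2\pi}\,\sigma^3)$, we obtain \eqref{eq-ballot}.

For the corollary, note that $b_0(x,y)=\one_+(y)\PP(\tau_{x,y}=1)$ belongs to $\sS$, and that $\PP(\tau_{x,y}=n+1)=Q^nb_0(x,y)$ for $y\ge0$. This gives its last assertion. Since $\tau_{x,y}$ is almost surely finite, $\PP(\tau_{x,y}>n)=\sum_{k\ge n}Q^kb_0(x,y)$ and $\rho_0(b_0)=\sigma^2/2$. Sum \eqref{eq-ballot} over $k\ge n$. By the Euler--Maclaurin formula, $\sum_{k\ge n}k^{-j-3/2}$ has an asymptotic expansion in the powers $n^{-j-1/2},n^{-j-3/2},\ldots$, with first coefficient $1/(j+1/2)$. The expansion of $\PP(\tau_{x,y}>n)$ and the value of $W_0$ follow. \qed

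\end{document}
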